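# Bernstein–Sato polynomials of arbitrary Cartier modules, and a question of Mustață, Takagi and Watanabe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blickle and Stäbler determined the roots of the Bernstein–Sato polynomials of an $F$-regular Cartier module along a nonzerodivisor. We extend the correspondence between roots and jumping numbers to every coherent Cartier module and every ideal over every Noetherian ring of characteristic $p$. Over $F$-finite local rings and algebras of finite type we give an exact, eventually periodic formula for the roots, valid for arbitrary submodules. We prove that the $p$-adic Bernstein–Sato roots of any submodule are rational and finite in number over every $F$-finite ring. As an application, the series $\sum_e\nu^J_{\mathfrak a}(p^e)z^e$ is rational for every ideal $\mathfrak a$ of a regular local ring. This answers a question of Mustață, Takagi and Watanabe.

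## 1. Introduction

Commutative rings are Noetherian $\mathbb F_p$-algebras, and $q>1$ is a power of $p$. A *Cartier module* over $R$ is an $R$-module $M$ with an additive map $\kappa\colon M\to M$ such that $\kappa(r^qm)=r\kappa(m)$. It is *coherent* if it is finitely generated, and *$F$-pure* if moreover $\kappa M=M$. It is *$F$-regular* if it is $F$-pure and no proper $\kappa$-stable submodule agrees with $M$ at all minimal primes of $\operatorname{Supp}M$.

For an ideal $\mathfrak a$ and an $R$-submodule $N\subseteq M$, not necessarily $\kappa$-stable, put
$$B_e(N,\mathfrak a)=\{n\ge 0:\ \kappa^e(\mathfrak a^nN)\ne\kappa^e(\mathfrak a^{n+1}N)\}.$$
Clearly $B_{e+1}\subseteq B_e$. Following [Bit, QG, JNQ, Tak], the set of *Bernstein–Sato roots* is
$$\operatorname{BSR}(N,\mathfrak a)=\{\alpha\in\mathbb Z_p:\ \text{for every $e$, some } n\in B_e(N,\mathfrak a)\text{ satisfies } n\equiv\alpha \bmod q^e\}.$$

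If $R$ is regular and $F$-finite and $q=p$, the Bernstein–Sato polynomials of [BS] are
$$b^e_{M,f}(s)=\prod_{n\in B_e(M,f),\ n<p^e}\Big(s-\frac n{p^e}\Big).\tag{1.1}$$
This follows from [BS, Proposition 2.2, Lemma 4.6, Corollary 5.3], none of which uses $F$-regularity.

### Previously known results

* Extending Mustață [Mus], Blickle and Stäbler [BS, Theorem 5.4] treat $R$ regular and essentially of finite type over an $F$-finite field, $M$ $F$-regular, and $f$ a nonzerodivisor on $M$. For $e\gg0$ the roots of $b^e_{M,f}$ are the numbers $(\lceil\lambda p^e\rceil-1)/p^e$, where $\lambda\in(0,1]$ runs over the jumping numbers of $\tau(M,f^t)$.
* Stäbler [Stä] allows a weaker notion of $F$-regularity, and obtains a partial result when only $M_f$ is $F$-regular. Stadnik [Sta] constructs $b$-functions for unit $F$-modules on smooth varieties. These locate $B_e$ up to bounded error.
* For $M=R$ regular and $F$-finite, Bitoun [Bit] (principal ideals) and Quinlan-Gallego [QG] (all ideals) show that $\operatorname{BSR}$ is finite and rational, and relate it to $F$-jumping numbers. A different extension to singular rings is given in [JNQ].
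* Takeuchi [Tak] treats arbitrary $N\subseteq M$ along a principal ideal. He proves that $\operatorname{BSR}(N,f)$ is finite under a boundedness assumption, which he verifies for rings of finite type over an $F$-finite field. For rationality he needs in addition that the sequence $\kappa^eN$ is eventually periodic, as it is when $N$ is $\kappa$-stable.

### New results

**Theorem A.** *Let $R$ be any Noetherian $\mathbb F_p$-algebra, $M$ a coherent Cartier module and $\mathfrak a$ an ideal. There are integers $b,C\ge1$ and a set $\Lambda=\Lambda(M,\mathfrak a)\subseteq\frac1b\mathbb Z_{\ge0}$ with the following properties.*

1. *For $e\gg0$, every element of $B_e(M,\mathfrak a)$ is within distance $C$ of an element of $q^e\Lambda$, and conversely. This determines $\Lambda$.*
2. *For real $t>0$ outside $\Lambda$, the module $M^t=\kappa^e(\mathfrak a^{\lceil tq^e\rceil}M)$ is independent of $e\gg0$. For two such numbers $s<t$, we have $M^s\neq M^t$ if and only if $\Lambda$ meets $(s,t)$.*
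3. *$\operatorname{BSR}(M,\mathfrak a)$ is a finite subset of $\mathbb Z_{(p)}$, and $\operatorname{BSR}(M,\mathfrak a)+\mathbb Z=-(\Lambda\cap\mathbb Z_{(p)})+\mathbb Z$.*
4. *If $M$ is $F$-pure and $\mathfrak a=(f)$, then $\Lambda=\Lambda_-\cup\Lambda_+$ with $\Lambda_+\subseteq\mathbb Z[1/p]$, and for every $e\ge0$*
$$B_e(M,f)=\{\lceil\lambda q^e\rceil-1:\lambda\in\Lambda_-\}\cup\{\lfloor\lambda q^e\rfloor:\lambda\in\Lambda_+\}.$$
5. *Suppose $M$ is $F$-regular and $\mathfrak a$ lies in no minimal prime of $\operatorname{Supp}M$. Then $\Lambda$ is the set of jumping numbers of the test modules $\tau(M,\mathfrak a^t)$. If also $\mathfrak a=(f)$, then $\Lambda_+=\emptyset$.*

Parts (4) and (5) contain [BS, Theorem 5.4], for every $e$ and with no finite type hypothesis. The next theorem gives an exact formula with no hypothesis on $N$, $\kappa$ or $\mathfrak a$.

**Theorem B.** *Let $R$ be an $F$-finite local ring, or of finite type over an $F$-finite field. Let $N$ be any submodule of a coherent Cartier module $M$, let $\mathfrak a$ be any ideal, and let $L>0$. There are $d\geq1$ and finite sets $\Sigma_0,\dots,\Sigma_{d-1}\subseteq\mathbb Q_{\ge0}\times\mathbb Q$ such that for all $e\gg0$*
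$$B_e(N,\mathfrak a)\cap[0,Lq^e)=\{\lambda q^e+\alpha:\ (\lambda,\alpha)\in\Sigma_{e\bmod d}\}.$$

Taking $N=M$ and $L=1$, the roots of $b^e_{M,f}$ are exactly the numbers $\lambda+\alpha/p^e$, and Theorem A identifies the $\lambda$. Section 7 shows that a period $d>1$ can be necessary. It also shows that Theorem B fails for general rings essentially of finite type.

The third theorem removes both of Takeuchi's hypotheses and allows all ideals.

**Theorem C.** *Let $R$ be any $F$-finite ring, $M$ a coherent Cartier module and $\mathfrak a$ an ideal. For every submodule $N\subseteq M$, the set $\operatorname{BSR}(N,\mathfrak a)$ is finite and consists of rational numbers. Its cardinality is bounded independently of $N$.*

The periodicity is of interest even for $M=R$. For a proper ideal $J$ with $\mathfrak a\subseteq\sqrt J$, let
$$\nu^J_{\mathfrak a}(p^e)=\max\{n:\mathfrak a^n\not\subseteq J^{[p^e]}\}.$$
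The $F$-threshold $c^J(\mathfrak a)=\lim\nu^J_{\mathfrak a}(p^e)/p^e$ exists [MTW, DNP]. For regular local rings, Mustață, Takagi and Watanabe ask whether $\sum_e\nu_{\mathfrak a}^J(p^e)z^e$ is always a rational function [MTW, Remark 1.11]. They note that this holds for monomial ideals, and that for principal ideals it is equivalent to rationality of $c^J(\mathfrak a)$. Rationality of thresholds was established in [BMS1, BMS2, KLZ, ST]. To my knowledge, the question about the series has remained open for general ideals.

**Corollary D.** *Let $R$ be local, $J$ a proper ideal and $\mathfrak a\subseteq\sqrt J$. Suppose that $R$ is regular, or that $R$ is Cohen–Macaulay and $J$ is generated by a system of parameters. Then $c^J(\mathfrak a)\in\mathbb Q$, and $\nu^J_{\mathfrak a}(p^e)-c^J(\mathfrak a)p^e$ is eventually periodic in $e$. In particular, $\sum_e\nu^J_{\mathfrak a}(p^e)z^e$ is a rational function.*

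The main difficulty is that the orbit $N,\kappa N,\kappa^2N,\dots$ can be infinite. Theorem 4.2 describes all such orbits.

## 2. Proof of Theorem A

Put $\mathfrak a^n=R$ for $n\le0$. Suppose $\mathfrak a$ is generated by $r\ge1$ elements. For $m\in\mathbb Z$, the pigeonhole principle gives $\mathfrak a^{(m+r)q^h}\subseteq(\mathfrak a^m)^{[q^h]}\subseteq\mathfrak a^{mq^h}$. Hence
$$\kappa^h(\mathfrak a^{(m+r)q^h}N)\subseteq\mathfrak a^m\kappa^hN\subseteq\kappa^h(\mathfrak a^{mq^h}N).\tag{2.1}$$

**Lemma 2.1** (Gabber [Gab]; [BB, Proposition 2.14]). *If $M$ is coherent, the chain $\kappa^eM$ stabilizes.*

*Proof.* Images under $\kappa$ commute with localization, so the supports of $\kappa^eM/\kappa^{e+1}M$ decrease. Suppose they stabilize at a nonempty set. Replace $M$ by some $\kappa^eM$ and localize at a generic point of that set. Then $M/\kappa M$ has finite length. Let $x_1,\dots,x_n$ generate its annihilator. We have $x_i^2M\subseteq x_i\kappa M=\kappa(x_i^qM)\subseteq\kappa(x_i^2M)$. So every $\kappa^eM$ contains the finite colength submodule $\sum x_i^2M$. The chain therefore stabilizes, a contradiction. ∎

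### The $F$-pure principal case

Let $\Delta=\mathbb Z[1/p]_{\ge0}$, and let $(V^\lambda)_{\lambda\in\Delta}$ be a decreasing family of modules. Call $\lambda\in\mathbb R_{\ge0}$ a *jump* if $V$ is nonconstant on every neighbourhood of $\lambda$. The set of jumps is closed, and $V$ is constant on any interval without jumps.

**Proposition 2.2.** *Let $M$ be $F$-pure and $f\in R$. Then $V^{n/q^e}=\kappa^e(f^nM)$ is a well-defined decreasing family. Its set of jumps $\Lambda$ lies in $\frac1b\mathbb Z$ for some $b$.*

The proof adapts the method of [BMS2, KLZ].

*Proof.* The family is well defined because $\kappa(f^{qn}M)=f^nM$. We have $V^\lambda=\kappa V^{q\lambda}$ and $V^{\lambda+1}=fV^\lambda$. So $q\Lambda\subseteq\Lambda$, and $\lambda-1\in\Lambda$ whenever $1<\lambda\in\Lambda$. Thus $\vartheta(\lambda)=q\lambda-\lceil q\lambda\rceil+1$ maps $\Lambda_1=\Lambda\cap(0,1]$ to itself. It suffices to show that $\Lambda_1$ is finite, since points with finite $\vartheta$-orbit are rational.

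By the ascending chain condition, for each $\lambda\ge0$ the family $V$ is constant on some interval $(\lambda,\lambda+\epsilon)$. So $\Lambda$ can accumulate only from the left. The map $\vartheta$ is affine of slope $q$ on some interval $(\lambda-\epsilon,\lambda]$ at each point $\lambda$. Hence, if $Y\subseteq\Lambda_1$ is $\vartheta$-stable, its set $Y'$ of accumulation points is a compact $\vartheta$-stable subset of $\Lambda_1$.

Suppose $\Lambda_1$ is infinite. By Zorn's lemma, $\Lambda_1'$ contains a minimal nonempty compact $\vartheta$-stable set $Y$. Since $\min Y\notin Y'$, minimality gives $Y'=\emptyset$. So $Y$ is finite and contains a periodic point $\lambda$. Then $m=(q^d-1)\lambda$ is a positive integer for some $d$, and
$$V^{\lambda(1-q^{-dk})}=(\kappa^df^m)^kM .$$
This stabilizes by Lemma 2.1. So $V$ is constant on some interval $(\lambda-\epsilon,\lambda)$, contradicting $\lambda\in\Lambda_1'$. ∎

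### Reduction to a principal ideal

We use the extended Rees algebra, as Ajit and Simper [AS] do for test modules of canonical modules. Give $u$ degree $-1$ and put
$$T=\bigoplus_{n\in\mathbb Z}\mathfrak a^nu^{-n},\qquad W=M[u,u^{-1}],\qquad \widetilde N=\bigoplus_{n\in\mathbb Z}\mathfrak a^nNu^{-n}\subseteq W.$$
Make $W$ a Cartier $T$-module by $\kappa(mu^n)=\kappa(m)u^{n/q}$ if $q\mid n$, and $\kappa(mu^n)=0$ otherwise. Then
$$\kappa^e(u^j\widetilde N)=\bigoplus_n\kappa^e(\mathfrak a^{nq^e+j}N)u^{-n},\quad\text{with degree zero part }\kappa^e(\mathfrak a^jN).\tag{2.2}$$
By (2.1), $\kappa(\mathfrak a^{nq-2r}M)\subseteq\kappa(\mathfrak a^{(n-r)q}M)\subseteq\mathfrak a^{n-2r}M$. Therefore $W'=u^{-2r}\widetilde M$ is a coherent Cartier $T$-module containing $\widetilde M$.

### Proof of the theorem

**(1).** Choose $h$ such that $\kappa^hW'$ is $F$-pure. Let $V$ be the family attached to $(\kappa^hW',u)$ by Proposition 2.2, and let $U^\lambda$ be the degree zero part of $V^\lambda$. Define $\Lambda$ to be the set of jumps of $U$. These are jumps of $V$, so $\Lambda\subseteq\frac1b\mathbb Z$. Also $q\Lambda\subseteq\Lambda$, because $U^\lambda=\kappa U^{q\lambda}$. By (2.2),
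$$U^{m/q^{e-h}}=\kappa^e(\mathfrak a^{mq^h-2r}M)\qquad(e\ge h,\ m\ge0).\tag{2.3}$$

Let $n\in B_e(M,\mathfrak a)$ and $m=\lfloor(n+2r)/q^h\rfloor$. The modules (2.3) for $m$ and $m+1$ differ. So some $\lambda\in\Lambda$ has $\lambda q^e\in[mq^h,(m+1)q^h]$.

Conversely, let $\lambda\in\Lambda$. Choose $m\ge0$ such that $q^{h-e}[m,m+2]$ is a neighbourhood of $\lambda$ in $\mathbb R_{\ge0}$. The modules (2.3) for $m$ and $m+2$ differ. So some $n\in B_e(M,\mathfrak a)$ has $n+2r\in[mq^h,(m+2)q^h]$.

Thus $C=2q^h+2r$ works. The closed set $\Lambda$ is unique, being the Hausdorff limit of the sets $q^{-e}B_e$.

**(2).** By (2.3), $\kappa^e(\mathfrak a^{\lceil tq^e\rceil}M)$ lies between two values of $U$ taken at distance $O(q^{-e})$ from $t$. If $t\notin\Lambda$, it therefore equals the constant value of $U$ near $t$ for $e\gg0$. Both assertions follow.

**(3).** Let $\alpha$ be a root, and choose $n_e\in B_e$ with $n_e\equiv\alpha\bmod q^e$. For $e\gg0$ write $n_e=\lambda_eq^e+\alpha_e$, with $\lambda_e\in\Lambda$ and $\alpha_e$ in the finite set $\Omega=\frac1b\mathbb Z\cap[-C,C]$. Since $\lambda_eq^e\to0$ in $\mathbb Q_p$, we have $\alpha_e=\alpha$ for $e\gg0$. So $\alpha\in\Omega\cap\mathbb Z_{(p)}$, and $n_e-\alpha=\lambda_eq^e\in\Lambda\cap\mathbb Z_{(p)}$.

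Conversely, let $\lambda\in\Lambda\cap\mathbb Z_{(p)}$. By (1), some $\alpha\in\Omega$ satisfies $\lambda q^e+\alpha\in B_e$ for infinitely many $e$ with $(q^e-1)\lambda\in\mathbb Z$. Then $\alpha\in-\lambda+\mathbb Z$, and $\alpha$ is a root because the sets $B_e$ decrease.

**(4).** Let $V$ now be the family of Proposition 2.2 for $(M,f)$. Write $V^{\lambda+}$ and $V^{\lambda-}$ for its values just to the right and left of $\lambda$. Let $\Lambda_+$ consist of the $\lambda\in\Delta$ with $V^\lambda\neq V^{\lambda+}$. Let $\Lambda_-$ consist of the jumps outside $\Delta$ together with the positive $\lambda\in\Delta$ with $V^{\lambda-}\ne V^\lambda$.

For $s<t$ in $\Delta$, we have $V^s\ne V^t$ exactly when $\Lambda_-$ meets $(s,t]$ or $\Lambda_+$ meets $[s,t)$. Taking $s=n/q^e$ and $t=(n+1)/q^e$ gives the formula. By the uniqueness in (1), $\Lambda_-\cup\Lambda_+=\Lambda$.

**(5).** Under our hypotheses, the test module $\tau(M,\mathfrak a^t)$ of [Bli] is the smallest submodule $X$ that agrees with $M$ at the minimal primes of $\operatorname{Supp}M$ and satisfies $\kappa^e(\mathfrak a^{\lceil tq^e\rceil}X)\subseteq X$ for all $e\geq 1$.

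By (2.1), the modules $\kappa^e(\mathfrak a^{\lceil tq^e\rceil}M)$ increase with $e$, and their stable value $X_t$ has both properties. Let $c$ lie outside the minimal primes. Since $cM=\kappa(c^qM)\subseteq\kappa(cM)$, the modules $\kappa^j(cM)$ increase. By $F$-regularity they equal $M$ for $j\gg0$. Hence
$$\kappa^e(\mathfrak a^nM)\subseteq\kappa^{e+j}(\mathfrak a^{nq^j}cM)\qquad(j\gg0).\tag{2.4}$$

Any $X$ with the two properties contains some such $cM$, so it contains $X_t$ by (2.4). Thus $X_t=\tau(M,\mathfrak a^t)$.

Taking $c\in\mathfrak a$ in (2.4) shows that $X_t$ is right continuous in $t$. By (2), its jumping numbers are the positive elements of $\Lambda$. Moreover $0\notin\Lambda$, since $X_t=M=U^0$ for small $t$. Finally, if $\mathfrak a=(f)$, then (2.4) with $c=f$ gives $\Lambda_+=\emptyset$. ∎

## 3. Unit modules

This section recalls standard material from [Lyu, ABL, BB].

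Let $S$ be regular and $F$-finite. Assume that the $p^{-1}$-linear maps $S\to S$ are generated by a single map under premultiplication. This holds if $S$ has a $p$-basis, and it always holds Zariski locally. Let $F$ denote the $q$-th power map. Then there is a map $\Phi$ such that $\Phi^e$ generates $\operatorname{Hom}_S(F^e_*S,S)$ for all $e$.

For an $S$-module $X$, define $\varepsilon\colon F^*X\to X$ by $s\otimes x\mapsto\Phi(s)x$. Cartier structures on $X$ correspond to linear maps $\beta\colon X\to F^*X$, through $\kappa=\varepsilon\beta$. Write $\beta_e\colon X\to F^{e*}X$ for the iterates. We call $X$ a *unit module* if $\beta$ is bijective.

A coherent Cartier module $M$ gives the unit module $\mathcal M=\varinjlim F^{e*}M$. Modules of this form are called *finitely generated unit modules*. The map $M\to\mathcal M$ commutes with $\kappa$, and its kernel is killed by a power of $\kappa$. Let $M_0$ be its image. Then $\mathcal M$ is the increasing union of the coherent Cartier submodules
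$$M_e=\beta_e^{-1}(F^{e*}M_0),\qquad\text{and}\qquad\kappa M_{e+1}\subseteq M_e.$$
A unit submodule $\mathcal N\subseteq\mathcal M$ and the quotient $\mathcal M/\mathcal N$ are again finitely generated unit modules. They arise from $\mathcal N\cap M_0$ and $M_0/(\mathcal N\cap M_0)$.

Let $D^{(e)}=\operatorname{End}_{S^{q^e}}(S)$ and $D=D_S=\bigcup_e D^{(e)}$. The ring $D^{(e)}$ acts on a unit module through $\beta_e$. It is spanned by the maps $s\mapsto a\,\Phi^e(a's)^{q^e}$ with $a,a'\in S$. So $\beta_e(D^{(e)}N)=F^{e*}(\kappa^eN)$ for every $S$-submodule $N$. By faithful flatness of $F$,
$$\kappa^eN=\kappa^eN'\iff D^{(e)}N=D^{(e)}N'.\tag{3.1}$$

We use the following published results.

* **(U1)** $F^*$ is an autoequivalence of the category of $D$-modules, and the map $\beta$ of a unit module is $D$-linear [ABL, §2].
* **(U2)** If $S$ is finitely generated over an $F$-finite regular local ring, finitely generated unit modules have finite length over $D$ [Lyu, Corollary 5.8].
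* **(U3)** For $q=p$, finitely generated unit modules over any regular $F$-finite ring have finite length as unit modules [BB, Theorem 5.13].

The references state (U1) and (U2) for $q=p$. For $q=p^a$, iterate (U1), and apply (U2) to $\bigoplus_{i<a}F_p^{i*}\mathcal M$, where $F_p$ is the $p$-th power map. By (U1), the terms of the $D$-module socle filtration of a unit module are unit submodules.

## 4. Orbits of submodules

For a field $E$, put $E^\natural=\bigcap_eE^{p^e}$. Fix an algebraically closed field $K$. Call a ring *admissible* if it is finitely generated over a ring $A$ of one of two kinds:

* $A=K[[x_1,\dots,x_n]]$;
* $A$ is an $F$-finite field with $A^\natural=K$.

**Lemma 4.1.** *If $E'/E$ is a finitely generated field extension, then $E'^\natural$ is algebraic over $E^\natural$. Every residue field $k$ of an admissible ring has $k^\natural=K$.*

*Proof.* Unique factorization gives $E(y)^\natural=E^\natural$. Suppose $E'/E$ is finite and $z=w^{p^e}$ in $E'$. The coefficients of the characteristic polynomial of $z$ over $E$ are the $p^e$-th powers of those of $w$. So for $z\in E'^\natural$ they lie in $E^\natural$. This proves the first claim.

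By unique factorization, a nonzero element of $(\operatorname{Frac}K[[x]])^\natural$ and all its $p$-power roots are units of $K[[x]]$. Such an element lies in $\bigcap_eK[[x^{p^e}]]=K$. By Cohen's structure theorem, every domain quotient of $K[[x]]$ is finite over a power series ring over $K$. The second claim now follows from the first. ∎

**Theorem 4.2.** *Let $R$ be admissible, $M$ a coherent Cartier module and $N\subseteq M$ any submodule. There are an $F$-pure Cartier submodule $P\subseteq M^{\oplus s}$ and constants $c_1,\dots,c_s\in K$ such that*
$$\kappa^kN=\pi_k(P)\quad\text{for all }k\gg0,\qquad\text{where }\ \pi_k(m_1,\dots,m_s)=\sum_ic_i^{q^{-k}}m_i .$$

*Proof.* Write $R$ as a quotient of $S=A[y_1,\dots,y_m]$, and regard $M$ as a Cartier $S$-module. The ring $S$ has a $p$-basis. Let $\mathcal M$ be the associated unit module. By (U2) it has finite length $\ell$ over $D$. Since $K$ is perfect, it is central in $D$.

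*Step 1. Every composition factor $\mathcal S$ of $\mathcal M$ has $\operatorname{End}_D(\mathcal S)=K$.*

Choose $\mathfrak p\in\operatorname{Ass}_S\mathcal S$. For an $S$-module $X$, let $V(X)=(0:_{X_{\mathfrak p}}\mathfrak p)$, a vector space over $k(\mathfrak p)$. Let $w$ generate the socle of $S_{\mathfrak p}/\mathfrak p^{[q]}S_{\mathfrak p}$. By flatness, $(0:_{F^*X_{\mathfrak p}}\mathfrak p^{[q]})=F^*V(X)$. So a basis $(v_j)$ of $V(X)$ gives a basis $(w\otimes v_j)$ of $V(F^*X)$. In these bases, applying $F^*$ to an endomorphism of $X$ raises its matrix entries to the $q$-th power.

In particular $\dim V(F^{e*}X)=\dim V(X)$. Hence $V(\mathcal L)$ is finite-dimensional for every finitely generated unit module $\mathcal L$. Now $\mathcal S$ is a summand of a layer of the socle filtration of $\mathcal M$, and that layer is such a module. So $0<\dim V(\mathcal S)<\infty$.

Let $\theta\in\operatorname{End}_D(\mathcal S)$. By (U1), for each $e$ the pair $(\mathcal S,\theta)$ is isomorphic to some $(F^{e*}\mathcal S',F^{e*}\theta')$. So the characteristic polynomial of $\theta$ on $V(\mathcal S)$ has coefficients in $k(\mathfrak p)^\natural=K$. If $c\in K$ is a root, then $\theta-c$ is not injective. Since $\mathcal S$ is simple, $\theta=c$.

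*Step 2. There is a $D$-module $\mathcal P\cong F^*\mathcal P$, with $\operatorname{Hom}_D(\mathcal P,\mathcal M)$ finite-dimensional over $K$, such that every $D$-submodule of $\mathcal M$ is a quotient of a finite power of $\mathcal P$.*

This imitates Gabber's construction of projective generators in [Del, §2]. Let $\mathscr A$ be the class of $D$-modules that embed in a finite power of $\mathcal M$. Call a module of finite length *local* if it has a unique maximal submodule, and call the quotient by that submodule its *top*.

Let $X\in\mathscr A$ be local. By Step 1, $\dim_K\operatorname{Hom}_D(X,\mathcal S)\le1$ for each composition factor $\mathcal S$ of $\mathcal M$. So $\dim_K\operatorname{Hom}_D(X,\mathcal M)\le\ell$. Thus $X$ embeds in $\mathcal M^{\oplus\ell}$ and has length at most $\ell^2$.

Only finitely many simple modules $\mathcal S$ occur as tops of local members of $\mathscr A$. For each of them, choose a local $\mathcal P_{\mathcal S}\in\mathscr A$ with top $\mathcal S$ and of maximal length.

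Let $X\in\mathscr A$ be any local module with top $\mathcal S$. Choose a submodule $Y\subseteq\mathcal P_{\mathcal S}\times_{\mathcal S}X$ that is minimal among those surjecting onto $\mathcal S$. Then $Y\in\mathscr A$ is local with top $\mathcal S$. It surjects onto both $\mathcal P_{\mathcal S}$ and $X$, because they are local. By maximality of the length, $Y\cong\mathcal P_{\mathcal S}$. So $\mathcal P_{\mathcal S}$ surjects onto $X$. In particular, $\mathcal P_{\mathcal S}$ is unique up to isomorphism.

Since $F^*$ is an autoequivalence with $F^*\mathcal M\cong\mathcal M$, it permutes the $\mathcal P_{\mathcal S}$ up to isomorphism. Every module of finite length is a finite sum of local submodules. So $\mathcal P=\bigoplus_{\mathcal S}\mathcal P_{\mathcal S}$ has the required properties.

*Step 3. Conclusion.*

Let $\overline N$ be the image of $N$ in $\mathcal M$. After replacing $\mathcal P$ by a power, some $g\in H=\operatorname{Hom}_D(\mathcal P,\mathcal M)$ has image $D\overline N$. Fix an isomorphism $\gamma\colon\mathcal P\to F^*\mathcal P$. The map
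$$\sigma\colon H\to H,\qquad \sigma(g')=\beta^{-1}\circ F^*g'\circ\gamma,$$
is additive and bijective, and $\sigma(cg')=c^q\sigma(g')$ for $c\in K$. A bijective $q$-linear map of a finite-dimensional space over an algebraically closed field has a basis of fixed vectors (Hasse–Witt, Lang). Let $g_1,\dots,g_s$ be such a basis, and write $g=\sum c_ig_i$. These $c_i$ define the maps $\pi_k$, and $\kappa\pi_k=\pi_{k+1}\kappa$.

The map $G=(g_i)\colon\mathcal P\to\mathcal M^{\oplus s}$ satisfies $\kappa G=\varepsilon\,(F^*G)\,\gamma=G\varepsilon\gamma$. So $G(\mathcal P)$ is $\kappa$-stable, and $\pi_0G(\mathcal P)=D\overline N$. For large $e$, the coherent Cartier module $Q=G(\mathcal P)\cap M_e^{\oplus s}$ therefore satisfies
$$\overline N\subseteq\pi_0Q\subseteq D\overline N.$$
As $Q$ is finitely generated, $D^{(k)}\pi_0Q=D^{(k)}\overline N$ for $k\gg0$. By (3.1), this gives $\kappa^k\overline N=\pi_k(\kappa^kQ)$.

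Fix such a $k$, large enough that $\kappa^kQ\subseteq M_0^{\oplus s}$. Let $Q'\subseteq M^{\oplus s}$ be the preimage of $\kappa^kQ$; it is a Cartier submodule. The modules $\kappa^kN$ and $\pi_kQ'$ agree modulo $\ker(M\to\mathcal M)$, which is killed by a power of $\kappa$. Hence $\kappa^{k+j}N=\pi_{k+j}(\kappa^jQ')$ for $j\gg0$. Take for $P$ the stable value of $\kappa^jQ'$. ∎

## 5. Proofs of Theorem B and Corollary D

Let $\rho>1$ be a power of $p$. The next lemma is the elementary case of the dynamical Mordell–Lang problem in which the map is Frobenius.

**Lemma 5.1.** *If $Y\subseteq K^s$ is constructible and $c\in K^s$, then $\{k\geq 0:(c_1^{\rho^{-k}},\dots,c_s^{\rho^{-k}})\in Y\}$ is eventually periodic.*

*Proof.* We may assume that $Y$ is defined by one equation. After raising to the power $\rho^k$, the condition reads $\sum_{i=1}^na_i^{\rho^k}v_i=0$. Here the $a_i$ are the coefficients of the equation and the $v_i$ are monomials in $c$.

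Let $E$ be the field generated over $\mathbb F_p$ by the $a_i$ and $v_i$. By Lemma 4.1, $E^\natural$ is algebraic over $\mathbb F_p$. It is therefore finite, since $E$ is finitely generated.

Let $H=\{x\in E^n:\sum x_iv_i=0\}$, and let $H_k$ be the $E$-span of $H\cap(E^{\rho^k})^n$. The $H_k$ decrease, so they stabilize at a subspace $H_\infty$. The reduced echelon basis of $H_\infty$ has entries in every $E^{\rho^k}$. So $H_\infty$ is defined over the finite field $E^\natural$. For $k\gg0$ our condition says that $(a_i^{\rho^k})_i\in H_\infty$, and this is periodic in $k$. ∎

Call a sequence of submodules $X_k$ of a module $X$ over a $K$-algebra *$\rho$-linear* if there are finitely many $c_i\in K$ and $x_{ij}\in X$ such that, for $k\gg0$, the module $X_k$ is generated by the elements
$$\sum_ic_i^{\rho^{-k}}x_{ij},\qquad\text{one for each } j.$$
Constant sequences are $\rho$-linear. By Theorem 4.2, the sequence $\kappa^kN$ is $q$-linear when $R$ is admissible.

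**Lemma 5.2.** *Let $R$ be a quotient of $K[[x_1,\dots,x_n]]$, or finitely generated over a field $A\supseteq K$. Let $X_k$ and $Y_k$ be $\rho$-linear sequences in a finitely generated $R$-module $X$. Then $\{k:X_k\subseteq Y_k\}$ is eventually periodic.*

*Proof.* Concatenating the lists of constants, we may use the same $c\in K^s$ for both sequences. Substituting a point $z\in K^s$ for $c^{\rho^{-k}}$ in the generators defines submodules $X(z)$ and $Y(z)$. Adding generators, we may assume $X(z)\supseteq Y(z)$.

By Lemma 5.1, it suffices to show that $\{z:X(z)=Y(z)\}$ is constructible. By Noetherian induction, it suffices to show that the truth of $X(z)=Y(z)$ is constant on a nonempty open subset of each irreducible closed set $Z\subseteq K^s$.

Let $B$ be the coordinate ring of $Z$. The generators define quotients $\mathcal C'\twoheadrightarrow\mathcal C$ of the $R\otimes_KB$-module $X\otimes_KB$. Their fibres at $z$ are $X/Y(z)\twoheadrightarrow X/X(z)$.

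Suppose first that $(R,\mathfrak m)$ is a quotient of $K[[x]]$. The modules $\operatorname{gr}_{\mathfrak m}\mathcal C$ and $\operatorname{gr}_{\mathfrak m}\mathcal C'$ are finite over the finitely generated $B$-algebra $(\operatorname{gr}_{\mathfrak m}R)\otimes_KB$. By generic freeness, after inverting one nonzero element of $B$, all their graded pieces are projective over $B$. On this open set, for every $j$, the lengths of $X/(X(z)+\mathfrak m^jX)$ and $X/(Y(z)+\mathfrak m^jX)$ are independent of $z$. By Krull's intersection theorem, $X(z)=Y(z)$ exactly when these two lengths agree for all $j$.

Suppose now that $R$ is finitely generated over $A$. The ring $B_A=B\otimes_KA$ is a domain, since $K$ is algebraically closed. Let $\mathcal U=\ker(\mathcal C'\to\mathcal C)$. By generic freeness there is $0\ne v\in B_A$ such that $\mathcal U_v$ and $\mathcal C_v$ are free over $(B_A)_v$. Expanding $v$ in a $K$-basis of $A$ shows that $\{z\in Z:v(z)\neq0\}$ is open and nonempty. On this set $X(z)/Y(z)$ is the fibre of $\mathcal U$. It vanishes exactly when $\mathcal U_v=0$. ∎

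**Lemma 5.3.** *Let $R$ be admissible, $M$ a coherent Cartier module and $N\subseteq M$ a submodule. Let $\lambda\in\mathbb Q_{\geq0}$, $\alpha\in\mathbb Q$ and $e_0,d\ge1$. Put $e_k=e_0+dk$ and $n_k=\lambda q^{e_k}+\alpha$. Assume that $n_0$ and $m=(q^d-1)q^{e_0}\lambda$ are nonnegative integers. Then the sequence $\kappa^{e_k}(\mathfrak a^{n_k}N)$ is $q^d$-linear.*

*Proof.* We have $n_k=n_0+m(1+q^d+\dots+q^{d(k-1)})$. Use the notation of (2.2). The operator $\varphi=\kappa^du^m$ makes $W'$ a coherent $q^d$-Cartier module over the admissible ring $T$, and
$$\kappa^{e_k}(u^{n_k}\widetilde N)=\kappa^{e_0}\varphi^k(u^{n_0}\widetilde N).$$
By Theorem 4.2, the sequence $\varphi^k(u^{n_0}\widetilde N)$ is $q^d$-linear, say with data $c_i$ and $x_{ij}$. Let finitely many elements $a_l$ generate $T$ as a module over $T^{q^{e_0}}$. Then $\kappa^{e_k}(u^{n_k}\widetilde N)$ is generated by the elements
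$$\sum_i\big(c_i^{q^{-e_0}}\big)^{q^{-dk}}\kappa^{e_0}(a_lx_{ij}).$$

This module is graded, so it is also generated by the homogeneous components of these elements. Those components have the same form, and their degrees lie in a fixed finite set. Multiply the components of degree $n$ by a fixed finite set of $R$-module generators of $T_{-n}$. This gives generators of the required form for the degree zero part, which is $\kappa^{e_k}(\mathfrak a^{n_k}N)$. ∎

Given $\lambda$ and $\alpha$, choose $d$ with $(q^d-1)\lambda\in\mathbb Z[1/p]$. For $e\gg0$, whether $\lambda q^e+\alpha$ is a nonnegative integer depends only on $e$ modulo $d$. Applying Lemmas 5.2 and 5.3 in each residue class, for $\alpha$ and $\alpha+1$, gives the following.

**Proposition 5.4.** *Let $R$ be a quotient of $K[[x]]$, or finitely generated over an $F$-finite field $A$ with $A^\natural=K$. Let $N,N'$ be submodules of a coherent Cartier module, $\lambda\in\mathbb Q_{\ge0}$ and $\alpha\in\mathbb Q$. Then the following sets are eventually periodic:*
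$$\{e:\lambda q^e+\alpha\in B_e(N,\mathfrak a)\},\qquad\{e:\lambda q^e+\alpha\in\mathbb Z_{\ge0},\ \kappa^e(\mathfrak a^{\lambda q^e+\alpha}N)\subseteq N'\}.$$

### Proof of Theorem B

*Base change.* Let $R\to R'$ be faithfully flat and *relatively perfect*, meaning that $R'\otimes_RF_*R\to F_*R'$ is bijective. Then $F_*(R'\otimes M)=R'\otimes F_*M$. So $R'\otimes M$ is a Cartier module, and $\kappa(R'\otimes X)=R'\otimes\kappa X$ for all submodules $X\subseteq M$. Hence the sets $B_e$ do not change.

Completion of an $F$-finite local ring is relatively perfect. So is a map that takes a $p$-basis to a $p$-basis, and so is its reduction modulo an ideal of the source.

If $R$ is of finite type over $k$, we pass to $R\otimes_kA$, where $A$ is a separable closure of $k$. The field $K=A^\natural$ is algebraically closed. Indeed, its algebraic closure is separable over it, hence lies in $A$, and is perfect, hence lies in $A^\natural$.

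If $R$ is local, write $\widehat R=k[[x]]/I$. Let $b_1,\dots,b_m$ be a $p$-basis of $k$, and let $K=\overline k$. The field $k$ is formally étale over $\mathbb F_p(b_1,\dots,b_m)$ [Mat, Theorem 26.8]. So the inclusion $k\subseteq K$ lifts to a map $k\to K[[y_1,\dots,y_m]]$ with $b_i\mapsto b_i+y_i$. The induced local map $k[[x]]\to K[[x,y]]$ is flat, since $x$ maps to a regular sequence. It takes the $p$-basis $(b,x)$ to a $p$-basis. We pass to $K[[x,y]]/IK[[x,y]]$.

We may thus assume that $R$ is as in Proposition 5.4.

*Finitely many candidates.* Take $P$ from Theorem 4.2, and fix $h$ with $\kappa^hN=\pi_hP$. Then $\kappa^{e-h}(\mathfrak a^m\kappa^hN)=\pi_e\kappa^{e-h}(\mathfrak a^mP)$. Let $n\in B_e(N,\mathfrak a)$ and $m=\lfloor n/q^h\rfloor$. By (2.1),
$$\pi_e\kappa^{e-h}(\mathfrak a^{m-r}P)\supseteq\kappa^e(\mathfrak a^nN)\supsetneq\kappa^e(\mathfrak a^{n+1}N)\supseteq\pi_e\kappa^{e-h}(\mathfrak a^{m+1}P).$$
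So $B_{e-h}(P,\mathfrak a)$ meets $[m-r,m]$. By Theorem A(1), for $e\gg0$ the integer $n$ is within a fixed distance of $q^e\Lambda(P,\mathfrak a)$.

The elements of $\Lambda(P,\mathfrak a)$ have bounded denominators. Hence every element of $B_e(N,\mathfrak a)\cap[0,Lq^e)$ has the form $\lambda q^e+\alpha$, with $(\lambda,\alpha)$ in a fixed finite subset of $\mathbb Q_{\ge0}\times\mathbb Q$.

*Periodicity.* For each such pair, the condition $\lambda q^e+\alpha\in B_e(N,\mathfrak a)\cap[0,Lq^e)$ is eventually periodic in $e$, by Proposition 5.4. Take a common period $d$. ∎

### Proof of Corollary D

Write $\widehat R=k[[x]]/I$ and pass to $\overline k[[x]]/I\overline k[[x]]$. This extension is flat and local, and its closed fibre is a field. It therefore preserves the hypotheses and the numbers $\nu^J_{\mathfrak a}(p^e)$.

Take $q=p$. We claim that there are a coherent Cartier module $M$ and a submodule $N'$ such that, for all ideals $\mathfrak b$,
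$$\mathfrak b\subseteq J^{[p^e]}\iff\kappa^e(\mathfrak bM)\subseteq N'.$$

If $R$ is regular, take $(M,\kappa)=(R,\Phi)$ and $N'=J$.

In the Cohen–Macaulay case, let $J=(z_1,\dots,z_n)$ and $\eta=[1/(z_1\cdots z_n)]\in H^n_{\mathfrak m}(R)$. The annihilator of $F^e\eta$ is $J^{[p^e]}$. Let $M$ be the Matlis dual of $H^n_{\mathfrak m}(R)$, with $\kappa$ dual to the Frobenius action. Then $\kappa^e(\mathfrak bM)$ vanishes on $\eta$ exactly when $\mathfrak bF^e\eta=0$. So we take for $N'$ the functionals vanishing on $\eta$.

By the claim, $\nu^J_{\mathfrak a}(p^e)\in B_e(M,\mathfrak a)$. By Theorem A(1), for $e\gg0$ it equals $\lambda_ep^e+\alpha_e$, with $\lambda_e,\alpha_e\in\frac1b\mathbb Z$ and $|\alpha_e|\le C$. Since $\lambda_e\to c=c^J(\mathfrak a)$, we have $\lambda_e=c$ for $e\gg0$. In particular $c\in\mathbb Q$.

Now $\alpha_e=\alpha$ holds exactly when $n=cp^e+\alpha$ is a nonnegative integer with $\kappa^e(\mathfrak a^nM)\not\subseteq N'$ and $\kappa^e(\mathfrak a^{n+1}M)\subseteq N'$. By Proposition 5.4, this is eventually periodic in $e$ for each of the finitely many possible $\alpha$. ∎

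## 6. Proof of Theorem C

We need (U2) for every ring $S$ as in Section 3. This is a known consequence of [Lyu] and [BB], and we include the deduction.

**Lemma 6.1.** *Every finitely generated unit $S$-module $\mathcal L$ has finite length over $D$.*

*Proof.* We may assume that $q=p$ and, by (U3), that $\mathcal L$ is a simple unit module. Let $\mathfrak p\in\operatorname{Supp}\mathcal L$. By simplicity, $\mathcal L$ embeds in $\mathcal L_{\mathfrak p}$. By (U2), $\mathcal L_{\mathfrak p}$ has finite length over $D_{S_{\mathfrak p}}$. Its socle meets $\mathcal L$ in a nonzero unit submodule, so $\mathcal L_{\mathfrak p}$ is semisimple.

We claim that a $D$-submodule $\mathcal N\subseteq\mathcal L$ with $\mathcal N_{\mathfrak p}=\mathcal L_{\mathfrak p}$ equals $\mathcal L$. By Lemma 2.1 and (3.1), there is a nonzero $F$-pure submodule $X\subseteq\mathcal L$. Choose $c\notin\mathfrak p$ with $cX\subseteq\mathcal N$. The modules $\kappa^e(cX)$ increase to a stable value $X'\neq0$. So $D(cX)=\bigcup_{e\gg0}\beta_e^{-1}F^{e*}X'$ is a nonzero unit submodule contained in $\mathcal N$. This proves the claim.

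For an arbitrary $D$-submodule $\mathcal N$, let $\mathcal C$ be a complement of $\mathcal N_{\mathfrak p}$ in $\mathcal L_{\mathfrak p}$. By the claim, $\mathcal L=\mathcal N\oplus(\mathcal C\cap\mathcal L)$. So $\mathcal L$ is semisimple. It has finitely many simple summands, since each survives in $\mathcal L_{\mathfrak p}$. ∎

We also need the standard fact that a finitely generated unit $S_f$-module $\mathcal M$ is a finitely generated unit $S$-module. To see this, choose a finitely generated $S$-submodule $X$ with $X_f=M_0$. After replacing $X$ by $f^{-j}X$ with $j\gg0$, we have $\beta X\subseteq fF^*X$. Then $\bigcup_e\beta_e^{-1}F^{e*}X$ is stable under $f^{-1}$, so it equals $\mathcal M$.

*Reduction.* By (2.2), $B_e(N,\mathfrak a)\subseteq B_e(\widetilde N,u)$. Every $F$-finite ring is a quotient of a regular $F$-finite ring [Gab, Remark 13.6]. Write $T$ as a quotient of such a ring $S$, and lift $u$ to $f\in S$. Since the sets $B_e$ decrease, $\operatorname{BSR}$ is the union of the corresponding sets over the members of a finite affine open cover. So we may assume that $S$ is as in Section 3.

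Let $\mathcal M$ be the unit module of the coherent Cartier $S_f$-module $W$. The kernel of $W\to\mathcal M$ is killed by some $\kappa^h$. So if $X$ is the image of $\widetilde N$, then $B_{e+h}(\widetilde N,f)\subseteq B_e(X,f)$. It therefore suffices to prove the theorem for $\operatorname{BSR}(X,f)$, where $X$ runs over the finitely generated $S$-submodules of $\mathcal M$.

*Twists.* As in [BMS2, JNQ, Tak], for $\alpha\in\mathbb Z_p$ define a $D$-module $\mathcal M^\alpha$. It is the $S$-module $\mathcal M$, on which $\delta\in D^{(e)}$ acts as $f^{-n}\delta f^n$ for any integer $n\equiv\alpha\bmod q^e$. Write $D_\alpha X$ for the submodule of $\mathcal M^\alpha$ generated by $X$. For $j\in\mathbb Z$,
$$\alpha+j\in\operatorname{BSR}(X,f)\iff D_\alpha(f^jX)\ne D_\alpha(f^{j+1}X).\tag{6.1}$$
Indeed, $X$ is finitely generated. So the two modules are equal exactly when, for some $e$, we have $D^{(e)}f^nX=D^{(e)}f^{n+1}X$ for the integers $n\equiv\alpha+j\bmod q^e$. Now apply (3.1).

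*Step 1. The roots lie in finitely many classes of $\mathbb Z_{(p)}/\mathbb Z$, independent of $X$.*

By Lemma 6.1, the socle filtration of $\mathcal M$ over $D_{S_f}$ is finite. Each layer $\mathcal L$ is a finitely generated unit module, and is semisimple of finite length over $D_{S_f}$. In each layer, fix a coherent Cartier $S$-submodule $X_{\mathcal L}$ that generates it over $D_{S_f}$.

Let $\alpha\in\operatorname{BSR}(X,f)$. Then $D_\alpha X/D_\alpha(fX)$ is nonzero. It is $f$-power torsion, because $f^{q^e}$ commutes with $D^{(e)}$. So for some layer $\mathcal L$, the module $\mathcal L^\alpha$ has a nonzero $f$-power torsion subquotient $\mathcal A/\mathcal B$.

The modules $\mathcal L^\alpha$ and $\mathcal L$ have the same $D_{S_f}$-submodules. So $\mathcal A_f=\mathcal B_f$ has a complement $\mathcal C$. Then $\mathcal B'=\mathcal B\oplus\mathcal C$ is a proper $D$-submodule of $\mathcal L^\alpha$ with $\mathcal B'_f=\mathcal L$.

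For $j\gg0$ we have $D_\alpha(f^jX_{\mathcal L})\subseteq\mathcal B'$. On the other hand, $\bigcup_{j\in\mathbb Z}D_\alpha(f^jX_{\mathcal L})$ is a $D_{S_f}$-submodule containing $X_{\mathcal L}$, so it equals $\mathcal L$. The chain $D_\alpha(f^jX_{\mathcal L})$ is therefore not constant. By (6.1) applied to $\mathcal L$,
$$\alpha\in\operatorname{BSR}(X_{\mathcal L},f)+\mathbb Z.$$
By Theorem A(3), $\operatorname{BSR}(X_{\mathcal L},f)$ is a finite subset of $\mathbb Z_{(p)}$.

*Step 2. Each such class contains a bounded number of roots.*

Let $\alpha\in\mathbb Z_{(p)}$, and choose $d$ with $m=(q^d-1)\alpha\in\mathbb Z$. The map $f^{-m}\beta_d$ makes $\mathcal M$ a finitely generated unit module for the $q^d$-th power map, over $S_f$ and hence over $S$. Its $k$-th iterate is $f^{\alpha(1-q^{dk})}\beta_{dk}$. So the associated $D$-module is $\mathcal M^\alpha$.

By Lemma 6.1, $\mathcal M^\alpha$ has finite length. By (6.1), this length bounds the number of roots of $X$ in $\alpha+\mathbb Z$. ∎

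## 7. Sharpness of Theorem B

**Proposition 7.1.** *Let $\mathcal E\subseteq\{2,3,\dots\}$ be any set. There are a regular ring $R$ essentially of finite type over a perfect field, a Cartier module $M$ that is free of rank $4$, and a nonzerodivisor $f$ such that, for $e\geq 2$,*
$$b^e_{M,f}(1/p)=0\iff e\in\mathcal E.$$

*Proof.* Let $K$ be perfect, $w\in K$, and let $A$ be a localization of $K[x]$. Put $R=A[y]$, $f=y$ and $q=p$. The monomials $x^iy^j$ with $0\le i,j<p$ form a basis of $R$ over $R^p$. Let $\Phi$ and $\Psi$ be the $p^{-1}$-linear maps dual to $x^{p-1}$ and $x^{p-1}y$ respectively. Then
$$\Psi(yg)=\Phi(g),\qquad\Phi(A)=A,\qquad\Phi(yA)=0,\qquad\Phi(yR)=\Phi(y^2R)=yR.$$

On $M=R^4$ define
$$\kappa(a,b,c,d)=\big(\Phi a+\Psi d,\ \ \Phi b+w\Psi d,\ \ \Phi c+\Psi(x^pa-b),\ \ 0\big).$$
Let $M'=R^3\oplus0$. For $s\in K$, let $N_s=\{(a,b,c,0):b-sa\in yR\}$. The identities above give
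$$\kappa M=\kappa M'=M',\qquad\kappa(yM')=yR\oplus yR\oplus R\oplus0,\qquad\kappa(yM)=N_w,\qquad\kappa N_s=N_{s^{1/p}}.$$
Writing $N_s=A\cdot(1,s,0,0)+(yR\oplus yR\oplus R\oplus0)$, we also get
$$\kappa(yN_s)=yR\oplus yR\oplus(y,\,x-s^{1/p})\oplus0.$$

For $e\ge2$ and $n=p^{e-1}$ we have
$$\kappa^e(y^nM)=\kappa(yM'),\qquad\kappa^e(y^{n+1}M)=\kappa(yN_s)\ \text{ with } s=w^{1/p^{e-2}}.$$
By (1.1), $1/p$ is therefore a root of $b^e_{M,f}$ exactly when $x-w^{1/p^{e-1}}$ is not a unit in $A$. Take $w$ transcendental over $\mathbb F_p$, and form $A$ by inverting these elements for all $e\ge2$ outside $\mathcal E$. ∎

If instead $w$ has degree $d$ over $\mathbb F_p$ and $A=K[x,(x-w)^{-1}]$, then $R$ is of finite type. For $e\ge2$, the number $1/p$ is then a root exactly when $e\not\equiv1\bmod d$. So the period in Theorem B can be arbitrarily large.
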